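# All Polynomial Forms of the Tangent and Secant $q$-Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han wrote the $n$-th $q$-derivatives of the $q$-tangent and of the two $q$-secants in two ways as polynomials in the shifts of those functions. We determine all such expressions: any two of them differ by a combination of explicit cubic relations, which record the order in which the $q$-Leibniz rule is applied. The two known expressions are the extreme members of a family of $n!$ combinatorial expansions. We count the expressions of given partial degrees, reduce the number of terms needed for the $q$-tangent from about $n^3/4$ to about $n^3/12$, and prove that the tangent expansion indexed by compositions determines its coefficients if and only if $n\le 6$. Finally, we obtain the generating functions of the four-variable $q$-derivative polynomials and an explicit formula for their coefficients.

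**Summary**

1. Introduction
2. The $q$-trigonometric functions as rational functions
3. Proof of Theorem 1.1
4. Proof of Theorem 1.2
5. Proof of Theorem 1.3
6. Proof of Theorem 1.4
7. Proof of Theorem 1.5
8. Specializations
9. Table

References

## 1. Introduction

Knuth and Buckholtz [KB67] computed the tangent and secant numbers by writing the $n$-th derivatives of $\tan u$ and $\sec u$ as polynomials in those functions, and Hoffman [Ho95] found the generating functions of these polynomials. In the $q$-analog developed by Foata and Han [FH12] the polynomials are no longer unique. Those authors worked out two of them for each function. The purpose of this paper is to describe them all.

**1.1. *The $q$-derivative polynomials.*** Let $q$ be an indeterminate, $K:=\mathbb Q(q)$, and $(t;q)_n:=(1-t)(1-tq)\cdots(1-tq^{n-1})$. Starting from
$$e_q(u):=\sum_{n\ge0}\frac{u^n}{(q;q)_n},\qquad E_q(u):=\sum_{n\ge0}\frac{q^{n(n-1)/2}u^n}{(q;q)_n},$$
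write $e_q(iu)=\cos_q(u)+i\sin_q(u)$ and $E_q(iu)=\operatorname{Cos}_q(u)+i\operatorname{Sin}_q(u)$. Put $\tan_q:=\sin_q/\cos_q$, $\sec_q:=1/\cos_q$, $\operatorname{Sec}_q:=1/\operatorname{Cos}_q$, and
$$x_j:=\tan_q(q^ju),\qquad s_j:=\sec_q(q^ju),\qquad S_j:=\operatorname{Sec}_q(q^ju).$$
With $D_q\varphi(u):=(\varphi(u)-\varphi(qu))/u$ we have [FH12, Theorem 2.1]
$$D_qx_j=q^j(1+x_jx_{j+1}),\qquad D_qs_j=q^jx_js_{j+1},\qquad D_qS_j=q^jS_jx_{j+1}.\tag{1.1}$$
Products are differentiated by the $q$-Leibniz rule
$$D_q(\varphi_1\cdots\varphi_m)=\sum_{l=1}^m\varphi_1(u)\cdots\varphi_{l-1}(u)\,(D_q\varphi_l)(u)\,\varphi_{l+1}(qu)\cdots\varphi_m(qu).\tag{1.2}$$
Theorems 1.1–1.3 of [FH12] give the expansions
$$D_q^n\tan_q(u)=\sum_{k,a,b}A_{n,k,a,b}(q)\,x_k^a\,x_{k+1}^b,\tag{1.3}$$
$$D_q^n\sec_q(u)=\sum_{k,a,b}B_{n,k,a,b}(q)\,s_{k+1}\,x_k^a\,x_{k+1}^b,\tag{1.4}$$
$$D_q^n\tan_q(u)=\sum_{\mathbf c\in\Theta_n}A_{n,\mathbf c}(q)\,x^{\mathbf c},\tag{1.5}$$
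together with an analog of (1.5) for $\sec_q$ and two expansions for $\operatorname{Sec}_q$. The notation is recalled in Subsection 1.3.

Han, Ji and Xiong [HJX26] have recently recast these expansions in terms of $q$-grammars. They show that (1.3) has $n^3/4+O(n^2)$ distinct terms, and they note that no closed expression for its coefficients had been found. The number of terms in (1.5) is a Fibonacci number.

**1.2. *Polynomial forms.*** Let $X_j,Y_j$ $(j\ge 0)$ be commuting variables. A *polynomial form* of $D_q^n\tan_q(u)$ is an element of $K[X_0,X_1,\dots]$ that becomes this series when $X_j=x_j$. A polynomial form of $D_q^n\sec_q(u)$ (resp. $D_q^n\operatorname{Sec}_q(u)$) is an expression $\sum_jY_jP_j(X_0,X_1,\dots)$ that becomes this series when $X_j=x_j$ and $Y_j=s_j$ (resp. $Y_j=S_j$).

The right-hand side of (1.2) depends on the order of the factors. Applying it in the two possible ways to $x_jx_k$, $s_jx_k$ and $S_jx_k$, and subtracting, we see that the following polynomials become zero:
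$$\begin{aligned}
\Delta_{j,k}&:=q^k(X_j-X_{j+1})(1+X_kX_{k+1})-q^j(1+X_jX_{j+1})(X_k-X_{k+1}),\\
\Gamma_{j,k}&:=q^k(Y_j-Y_{j+1})(1+X_kX_{k+1})-q^jX_jY_{j+1}(X_k-X_{k+1})&&(Y=s),\\
\Gamma'_{j,k}&:=q^k(Y_j-Y_{j+1})(1+X_kX_{k+1})-q^jY_jX_{j+1}(X_k-X_{k+1})&&(Y=S).
\end{aligned}$$
For instance, the forms $qX_0+X_2+(1+q)X_0X_1X_2$ and $(1+q)X_1+X_0X_1^2+qX_1^2X_2$ of $D_q^2\tan_q(u)$ differ by $\Delta_{0,1}$.

**1.3. *The combinatorial background.*** A *$t$-permutation* of order $n$ is a word $w=y_1y_2\cdots y_{2p+1}$ of odd length with $y_1<y_2>y_3<\cdots>y_{2p+1}$, in which each of $1,\dots,n$ occurs once and all other letters are $0$. Let $\mathcal T_n$ be the set of these words. This encoding is that of Carlitz and Scoville [CS72]; the zeros are the commas of [FH12].

Let $\operatorname{ides}w$ be the number, and $\operatorname{imaj}w$ the sum, of the letters $j\ge1$ such that $j+1$ stands to the left of $j$. Then $A_{n,k,a,b}(q)$ is the sum of $q^{\operatorname{imaj}w}$ over the $w\in\mathcal T_n$ with $\operatorname{ides}w=k$ that have $a$ zeros to the left of $1$ and $b$ zeros to its right. The polynomial $B_{n,k,a,b}(q)$ is defined in the same way from the words ending in $0$, the final zero not being counted.

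The $m$ zeros of $w$ cut it into factors of lengths $\mathbf c=(c_0,\dots,c_m)$. The sequences so obtained are the *$t$-compositions* of $n$, and $\Theta_n$ is their set. The polynomial $A_{n,\mathbf c}(q)$ counts the corresponding words by the inversions among their nonzero letters, and
$$x^{\mathbf c}:=x_{c_0}x_{c_0+c_1}\cdots x_{c_0+\cdots+c_{m-1}}.$$
The index sets of these monomials are exactly the subsets of $\{0,\dots,n\}$ whose complement is a disjoint union of pairs $\{j,j+1\}$.

**1.4. *The covering statistics.*** Fix a map $f$ on $\{1,\dots,n\}$ such that $j<f(j)\le n+1$. There are $n!$ such maps. Append the letter $n+1$ to $w\in\mathcal T_n$ and write the result around a circle. Say that $j\in\{1,\dots,n\}$ *covers* the positions met strictly between $j$ and $f(j)$ when one moves rightwards from $j$. The *covering number* of a zero is the number of letters that cover it. Also let
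$$\operatorname{inv}_fw:=\#\{(j',j):1\le j'<j\le n,\ j\text{ covers }j'\}.$$
For example, let $n=3$, $f(1)=3$, $f(2)=f(3)=4$ and $w=0\,3\,1\,2\,0$. The two zeros have covering numbers $1$ and $3$, and $\operatorname{inv}_fw=2$.

For $f(j)=\min(j+r,n+1)$ the statistic $\operatorname{inv}_f$ is Kadell's $\operatorname{maj}_r$ [Ka85, As08] of the inverse permutation (see Subsection 8.1). Counts of cyclically ordered triples also occur in [Ch08]. No novelty is claimed for $\operatorname{inv}_f$ as a permutation statistic.

**1.5. *The main results.***

**Theorem 1.1** (A family of $n!$ expansions). *Let $n\ge1$ and let $f$ be as above. For $w\in\mathcal T_n$ let $h_1,\dots,h_m$ be the covering numbers of its zeros, from left to right. Then*
$$D_q^n\tan_q(u)=\sum_{w\in\mathcal T_n}q^{\operatorname{inv}_fw}\,x_{h_1}\cdots x_{h_m},\tag{1.6}$$
$$D_q^n\sec_q(u)=\sum_{w\text{ ending in }0}q^{\operatorname{inv}_fw}\,x_{h_1}\cdots x_{h_{m-1}}s_{h_m},\tag{1.7}$$
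$$D_q^n\operatorname{Sec}_q(u)=\sum_{w\text{ beginning with }0}q^{\operatorname{inv}_fw}\,S_{h_1}x_{h_2}\cdots x_{h_m}.\tag{1.8}$$

The choice $f(j)=j+1$ gives Theorems 1.1 and 1.2 of [FH12], and the choice $f(j)=n+1$ gives their Theorem 1.3. The next theorem completes the list of forms.

**Theorem 1.2** (All polynomial forms). *Let $N\ge1$, and let $j,k$ range over $\{0,\dots,N-1\}$.*

(i) *An element of $K[X_0,\dots,X_N]$ vanishes at $(x_0,\dots,x_N)$ if and only if it lies in the ideal generated by the $\Delta_{j,k}$.*

(ii) *An expression $\sum_{l=0}^NY_lP_l(X_0,\dots,X_N)$ vanishes at $X=x$, $Y=s$ if and only if it is a $K[X_0,\dots,X_N]$-linear combination of the $Y_l\Delta_{j,k}$ and the $\Gamma_{j,k}$. The same holds for $Y=S$, with $\Gamma'_{j,k}$ in place of $\Gamma_{j,k}$.*

*Hence the polynomial forms of the three $n$-th $q$-derivatives are exactly those obtained from (1.6)–(1.8), for any one $f$, by adding such combinations.*

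**Theorem 1.3** (Number and length of the forms). *Let $d=(d_0,\dots,d_N)$ be a sequence of positive integers. The series $x_0^{a_0}\cdots x_N^{a_N}$ with $0\le a_j\le d_j$ span a $K$-space of dimension*
$$h(d)=1+\sum_jd_j+\sum_{j<k}(k-j)\,d_jd_k.\tag{1.9}$$
*So for $N\ge n$ the forms of $D_q^n\tan_q(u)$ in $X_0,\dots,X_N$, of degree at most $d_j$ in each $X_j$, make up an affine space of dimension $\prod_j(d_j+1)-h(d)$. Moreover, $D_q^n\tan_q(u)$ is a $K$-linear combination of at most*
$$\Big\lceil\frac{(n+2)(n^2+n+6)}{12}\Big\rceil\tag{1.10}$$
*of the monomials $x^{\mathbf c}$, $\mathbf c\in\Theta_n$.*

For every $n\ge9$ this last form is shorter than both (1.3) and (1.5); see Section 9.

**Theorem 1.4** (Uniqueness). (i) *The distinct monomials $x_k^ax_{k+1}^b$ are linearly independent over $K$, and so are the products $s_{k+1}x_k^ax_{k+1}^b$. Thus (1.3) is the only form of $D_q^n\tan_q(u)$ in which each monomial involves at most two consecutive variables, and (1.4) determines the $B_{n,k,a,b}(q)$.*

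(ii) *The monomials $x^{\mathbf c}$, $\mathbf c\in\Theta_n$, are linearly independent over $K$ if and only if $n\le6$.*

*Remark.* A remark following Theorem 1.3 of [FH12] asserts without proof that the $B_{n,k,a,b}(q)$ and the $A_{n,\mathbf c}(q)$ are determined by the expansions. Theorem 1.4 confirms the first assertion, and shows that (1.5) does not determine the $A_{n,\mathbf c}(q)$ when $n\ge7$.

Finally, let
$$A_n(t,x,y,q):=\sum_{k,a,b}A_{n,k,a,b}(q)\,t^kx^ay^b,$$
and define $B_n(t,x,y,q)$ likewise. Theorem 1.5 of [FH12] gives their generating functions for $t=1$, $y=x$, and [FH11] treats the case $x=y=0$. As in [FH11], write
$$\frac1{(iu;q)_r}=\cos^{(r)}+i\sin^{(r)},\qquad \tau_r:=\frac{\sin^{(r)}}{\cos^{(r)}},\qquad\sigma_r:=\frac1{\cos^{(r)}}.$$
These are rational functions of $u$. Let $\chi(\cdot)$ be $1$ if its argument is true and $0$ otherwise.

**Theorem 1.5** (Generating functions and coefficients). *We have*
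$$\sum_{n\ge1}A_n(t,x,y,q)\frac{u^n}{(tq;q)_n}=\sum_{r\ge0}t^r\,\frac{(1+xy)(\tau_{r+1}-\tau_r)}{(1-x\tau_r)(1-y\tau_{r+1})},\tag{1.11}$$
$$\sum_{n\ge1}B_n(t,x,y,q)\frac{u^n}{(tq;q)_n}=\sum_{r\ge0}t^r\,\frac{q^ru\,\sigma_r\,(x+\tau_{r+1})}{(1-x\tau_r)(1-y\tau_{r+1})}.\tag{1.12}$$
*In particular, for $n\ge 1$,*
$$A_{n,k,a,b}(q)=\sum_{j+r=k}(-1)^jq^{j(j+1)/2}\begin{bmatrix}n\\ j\end{bmatrix}_q[u^n]\,(\tau_{r+1}-\tau_r)\big(\tau_r^a\tau_{r+1}^b+\chi(ab>0)\,\tau_r^{a-1}\tau_{r+1}^{b-1}\big).\tag{1.13}$$
*The same sum gives $B_{n,k,a,b}(q)$ when the function after $[u^n]$ is replaced by $q^ru\,\sigma_r\tau_{r+1}^b\big(\tau_r^a\tau_{r+1}+\chi(a>0)\tau_r^{a-1}\big)$.*

## 2. The $q$-trigonometric functions as rational functions

We work over $L:=K(i)$. Extending scalars from $K$ to $L$ does not affect linear dependence of series in $K[[u]]$. Put $v:=iu$ and
$$\alpha_l:=1-q^lv,\qquad\beta_l:=1+q^lv,\qquad e_j:=e_q(q^jv),\qquad\bar e_j:=e_q(-q^jv),\qquad z_j:=e_j/\bar e_j.$$
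The polynomials $\alpha_l,\beta_l$ $(l\ge0)$ are pairwise coprime. From the definitions,
$$e_{j+1}=\alpha_je_j,\qquad\bar e_{j+1}=\beta_j\bar e_j,\tag{2.1}$$
$$s_j=\frac2{e_j+\bar e_j},\qquad1+ix_j=s_je_j,\qquad1-ix_j=s_j\bar e_j.\tag{2.2}$$

**Lemma 2.1.** *Each $z_j$ is transcendental over $L(v)$. In particular, for fixed $M$ the products $e_0^{M-p}\bar e_0^{\,p}$ $(0\le p\le M)$ are linearly independent over $L(v)$.*

*Proof.* By (2.1) it suffices to treat $z_0$. Suppose that it has a monic minimal polynomial of degree $\delta\ge1$, with constant term $g(v)\ne0$. Replacing $v$ by $qv$ multiplies $z_0$ by $\alpha_0/\beta_0$. By uniqueness of the minimal polynomial,
$$g(qv)=(\alpha_0/\beta_0)^\delta g(v).$$
Add up the orders of vanishing of both sides at the points $v=q^l$, $l\in\mathbb Z$. The totals for $g(qv)$ and $g(v)$ are equal, while $(\alpha_0/\beta_0)^\delta$ contributes $\delta$. This is a contradiction. ∎

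**Lemma 2.2.** *The automorphism of $K[[u]]$ given by $q\mapsto q^{-1}$, $u\mapsto-q^{N-1}u$ sends $x_j$ to $x_{N-j}$ and $s_j$ to $S_{N-j}$.*

*Proof.* Use $\tan_{q^{-1}}(u)=-\tan_q(qu)$ and $\sec_{q^{-1}}(u)=\operatorname{Sec}_q(qu)$ [FH12, (2.10)], and the parities of these functions. ∎

## 3. Proof of Theorem 1.1

We use the two insertions of [FH12, Section 3], but read the zeros in a cyclic order that changes at each step.

For $1\le k\le n+1$ define $\mathcal W_k$ like $\mathcal T_n$, with nonzero letters $k,\dots,n$. Thus $\mathcal W_{n+1}=\{0\}$ and $\mathcal W_1=\mathcal T_n$. Since $f(j)>j$, covering numbers and $\operatorname{inv}_f$ make sense on $\mathcal W_k$. Let $P_k$ be the sum (1.6) taken over $\mathcal W_k$. Then $P_{n+1}=x_0$, and it suffices to prove that $D_qP_{k+1}=P_k$.

In a word of $\mathcal W_k$, either $k$ is in an odd position, or it is in an even position between two zeros. Hence each word of $\mathcal W_k$ arises exactly once from a word $w\in\mathcal W_{k+1}$ by replacing one zero with $k$ or with $0\,k\,0$, and every such replacement gives a word of $\mathcal W_k$.

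Fix $w$. List its zeros in the order in which they are met when one moves rightwards around the circle from $f(k)$, and let $g_1,\dots,g_m$ be their covering numbers. Applying (1.2) in that order gives
$$D_q(x_{g_1}\cdots x_{g_m})=\sum_{l=1}^mq^{g_l}\,x_{g_1}\cdots x_{g_{l-1}}\,(1+x_{g_l}x_{g_l+1})\,x_{g_{l+1}+1}\cdots x_{g_m+1}.\tag{3.1}$$
Now replace the $l$-th zero with $k$ or $0\,k\,0$.

- An old letter covers the new positions if and only if it covered that zero. So $\operatorname{inv}_f$ increases by $g_l$.
- Among the old zeros, $k$ covers exactly those numbered $l+1,\dots,m$.
- In $0\,k\,0$ the letter $k$ covers the right zero and not the left one. Their covering numbers are therefore $g_l$ on the left and $g_l+1$ on the right.

The two new words thus contribute $q^{\operatorname{inv}_fw}$ times the $l$-th term of (3.1). This proves (1.6).

For (1.7), keep only the words ending in $0$, and give the final zero the weight $s_g$, where $g$ is its covering number. That zero may only be replaced with $0\,k\,0$, which produces $q^gx_gs_{g+1}=D_qs_g$. For (1.8), keep the words beginning with $0$, and give the initial zero the weight $S_g$. Its replacement produces $q^gS_gx_{g+1}=D_qS_g$. The rest of the argument is unchanged. ∎

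## 4. Proof of Theorem 1.2

The "if" parts were seen in Subsection 1.2. For the converse we use the method of standard monomials. We may work over $L=K\oplus Ki$, since the proposed generators have their coefficients in $K$.

For $d=(d_0,\dots,d_N)$ let $\mathcal P_d$ be the space of polynomials over $L$ of degree at most $d_j$ in each $X_j$. With $U_j:=1+iX_j$ and $V_j:=1-iX_j$, a basis of $\mathcal P_d$ is formed by the products
$$[a]_d:=\prod_jU_j^{a_j}V_j^{d_j-a_j}\qquad(0\le a_j\le d_j).$$
Put $F_k:=U_kV_{k+1}$ and $G_k:=V_kU_{k+1}$. Then $F_k+G_k=2(1+X_kX_{k+1})$ and $F_k-G_k=2i(X_k-X_{k+1})$, so that
$$4i\,\Delta_{j,k}=(q^k-q^j)(F_jF_k-G_jG_k)+(q^k+q^j)(F_jG_k-G_jF_k).\tag{4.1}$$

Assume that all $d_j\ge1$. Call $k$ a *fall* of $a$ if $a_k>0$ and $a_{k+1}<d_{k+1}$, that is, if $F_k$ divides $[a]_d$. Call $a$ *standard* if it has at most one fall. Write $|a|:=\sum_j a_j$ and $p_l(a):=a_0+\cdots+a_l$.

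A vector without falls has $a_{k+1}=d_{k+1}$ whenever $a_k>0$. So there is exactly one such vector for each value of $|a|$ between $0$ and $|d|$.

**Lemma 4.1.** *Modulo the ideal generated by the $\Delta_{j,k}$, the space $\mathcal P_d$ is spanned by the $[a]_d$ with $a$ standard.*

*Proof.* If $j<k$ are falls of $a$, then $F_jF_k$ divides $[a]_d$. This also holds for $k=j+1$, because $F_j$ and $F_k$ are coprime. By (4.1) we may replace $F_jF_k$ with a linear combination of $F_jG_k$, $G_jF_k$ and $G_jG_k$. Changing $F_k$ into $G_k$ moves one unit from $a_k$ to $a_{k+1}$. Hence $\sum_l l\,a_l$ increases at each step, and the process ends. ∎

**Lemma 4.2.** *If $|a|=|b|$ and $p_l(a)>p_l(b)$ for some $l$, then $a$ has a fall $k$ with $p_k(a)>p_k(b)$.*

*Proof.* Let $[l_1,l_2]$ be a maximal interval on which $p_l(a)>p_l(b)$. Then $l_2<N$, $a_{l_1}>b_{l_1}\ge0$, and $a_{l_2+1}<b_{l_2+1}\le d_{l_2+1}$. If the interval contained no fall of $a$, we would obtain successively $a_{l_1+1}=d_{l_1+1}>0,\ \dots,\ a_{l_2+1}=d_{l_2+1}$, a contradiction. ∎

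**Lemma 4.3.** *The values at $X=x$ of the $[a]_d$, with $a$ standard, are linearly independent over $L$.*

*Proof.* By (2.1) and (2.2), the value of $[a]_d$ is, up to a nonzero factor independent of $a$,
$$\prod_jz_j^{a_j}=z_N^{|a|}\prod_{l=0}^{N-1}(\beta_l/\alpha_l)^{p_l(a)}.$$
By Lemma 2.1 it is enough to exclude a nontrivial relation in which $|a|$ is constant. Among the vectors occurring in such a relation, choose $a$ with $\sum_lp_l(a)$ maximal. Every other vector $b$ that occurs satisfies $p_l(a)>p_l(b)$ for some $l$. By Lemma 4.2, $a$ has a fall $k$ with $p_k(a)>p_k(b)$.

Since $a$ is standard, this $k$ is the same for all $b$. The term indexed by $a$ then has a pole at $v=q^{-k}$ of higher order than every other term, which is impossible. ∎

*Proof of (i).* Every polynomial lies in some $\mathcal P_d$ with all $d_j\ge1$. Reduce it by Lemma 4.1. If it vanishes at $x$, the reduced polynomial is zero by Lemma 4.3. ∎

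*Proof of (ii).* Let $\varepsilon_j$ be the $j$-th unit vector. Every expression $\sum_j Y_jP_j$ lies in
$$\mathcal M_d:=\bigoplus_jY_j\mathcal P_{d-\varepsilon_j}$$
for some $d$ with all $d_j\ge2$. Let $\mathcal R$ be the module generated by the $Y_l\Delta_{j,k}$ and the $\Gamma_{j,k}$. It contains
$$Y_{j+1}\Delta_{j,k}-X_{j+1}\Gamma_{j,k}=q^k(X_jY_{j+1}-X_{j+1}Y_j)(1+X_kX_{k+1})-q^jY_{j+1}(X_k-X_{k+1}).$$
This element and $\Gamma_{j,k}$ show that, for $Q=X_{j+1}$ and for $Q=1$, and hence for $Q=U_{j+1}$ and $Q=V_{j+1}$,
$$Y_j\,Q\,(F_k+G_k)\in Y_{j+1}\mathcal P_{\varepsilon_j+\varepsilon_k+\varepsilon_{k+1}}+\mathcal R.\tag{4.2}$$

Let $j<N$ and suppose that $a$ has a fall $k$, relative to $d-\varepsilon_j$. Since $d_{j+1}\ge2$, we can write $[a]_{d-\varepsilon_j}=F_kQM$ with $Q\in\{U_{j+1},V_{j+1}\}$. By (4.2),
$$Y_jF_kQM\equiv-Y_jG_kQM\pmod{Y_{j+1}\mathcal P_{d-\varepsilon_{j+1}}+\mathcal R}.$$
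Iterate this for $j=0,1,\dots,N-1$, and then apply Lemma 4.1 to the coefficient of $Y_N$. It follows that $\mathcal M_d$ is spanned modulo $\mathcal R$ by

- the $Y_j[a]_{d-\varepsilon_j}$ with $j<N$ and $a$ without falls;
- the $Y_N[a]_{d-\varepsilon_N}$ with $a$ standard.

We show that their values are linearly independent. By (2.1) and (2.2), the value of $Y_j[a]_{d-\varepsilon_j}$ is
$$\Big(\prod_ls_l^{d_l}\Big)\,e_0^{|a|}\,\bar e_0^{\,|d|-1-|a|}$$
times a polynomial in $v$ of degree exactly $\sum_ll\,d_l-j$. By Lemma 2.1 we may again fix $|a|$. There is then at most one term for each $j<N$. Comparing degrees in $v$ shows that the coefficients of these terms vanish, successively for $j=0,\dots,N-1$. The remaining coefficients vanish by Lemma 4.3. This settles the case $Y=s$.

Finally, the substitution $q\mapsto q^{-1}$, $X_j\mapsto X_{N-j}$, $Y_j\mapsto Y_{N-j}$ sends $\Delta_{j,k}$ and $\Gamma_{j,k}$ to $-q^{1-N}\Delta_{j',k'}$ and $-q^{1-N}\Gamma'_{j',k'}$, where $j'=N-1-j$ and $k'=N-1-k$. The case $Y=S$ therefore follows from Lemma 2.2. ∎

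## 5. Proof of Theorem 1.3

By Lemmas 4.1 and 4.3, the dimension sought is the number of standard vectors. There are $1+|d|$ vectors without falls.

A vector has $l$ as its only fall exactly when $(a_0,\dots,a_l)$ is nonzero and without falls, and $(a_{l+1},\dots,a_N)$ is without falls and different from $(d_{l+1},\dots,d_N)$. This gives $(d_0+\cdots+d_l)(d_{l+1}+\cdots+d_N)$ vectors. Summing over $l$ yields (1.9). The statement on affine spaces follows, since (1.5) supplies one form of the required degrees.

For (1.10), take $N=n$ and all $d_j=1$. Let
$$\Pi_m:=e_0e_1\cdots e_{m-1}\,\bar e_0\bar e_1\cdots\bar e_{n-m}\qquad(0\le m\le n+1).$$
If $|a|=m$, then by (2.1) and (2.2) the value of $[a]_d$ is $s_0\cdots s_n\,\Pi_m$ times a polynomial in $v$ of degree
$$\binom{n+1}2-\binom m2-\binom{n+1-m}2=m(n+1-m).$$
So all the $x^{\mathbf c}$ lie in the direct sum, over $m$, of the spaces
$$\mathcal V_m:=s_0\cdots s_n\,\Pi_m\cdot\{g\in L[v]:\deg g\le m(n+1-m)\}.$$
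This sum has dimension $H:=(n+2)(n^2+n+6)/6$.

The involution $u\mapsto-u$ exchanges $\mathcal V_m$ and $\mathcal V_{n+1-m}$. When $2m=n+1$ it acts on $\mathcal V_m$ by $g(v)\mapsto g(-v)$. Each of its two eigenspaces therefore has dimension at most $\lceil H/2\rceil$.

Every $x^{\mathbf c}$ is a product of odd series whose number is congruent to $n+1$ modulo $2$, so all the $x^{\mathbf c}$ lie in the same eigenspace. Extract from them a basis of their span. It has at most $\lceil H/2\rceil$ elements, and by (1.5) the span contains $D_q^n\tan_q(u)$. ∎

## 6. Proof of Theorem 1.4

*Proof of (i).* By (2.1) and (2.2),
$$x_j=i\,\frac{1-z_j}{1+z_j},\qquad\bar e_0s_j=\frac2{(1+z_j)\,\beta_0\cdots\beta_{j-1}},\qquad z_j=z_0\prod_{l<j}\frac{\alpha_l}{\beta_l}.$$
Regard $x_j$ and $\bar e_0s_j$ as rational functions of the transcendental $z_0$ over $L(v)$. Each has a single pole, located where $z_j=-1$, and different indices $j$ give different poles.

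Let $N$ be the largest index in a nontrivial relation among the monomials $x_k^ax_{k+1}^b$. As $x_0$ is transcendental, $N\ge1$. The terms containing $x_N$ add up to $\sum_{b\ge1}g_b(x_{N-1})x_N^b$, with polynomials $g_b$ over $K$ that are not all zero. All other terms are regular at the pole of $x_N$.

By (1.1) we have $x_{N-1}-x_N=q^{N-1}u(1+x_{N-1}x_N)$. So at that pole $x_{N-1}$ takes the value $-1/(q^{N-1}u)$, which is transcendental over $K$. The last nonzero $g_b$ does not vanish there, and the pole cannot cancel.

The same argument, after multiplication by $\bar e_0$, applies to the terms $s_N\sum_{b\ge0}g_b(x_{N-1})x_N^b$ of a relation among the $s_{k+1}x_k^ax_{k+1}^b$. ∎

A relation among the $x^{\mathbf c}$ of order $n$ gives one of order $n+1$ on multiplication by $x_{n+1}$. For (ii) it therefore suffices to prove independence for $n=6$ and dependence for $n=7$.

**6.1. *Tilings.*** The monomials $x^{\mathbf c}$ correspond to the tilings of $\{0,\dots,n\}$ by monomers $\{j\}$, of weight $x_j$, and dominoes $\{j,j+1\}$, of weight $1$. Giving each domino the weight $1+x_jx_{j+1}$ instead is a unitriangular change of the family. Now divide by $s_0\cdots s_n$ and discard nonzero constants. By (2.1) and (2.2), the weights become
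$$e_j-\bar e_j\ \text{ for a monomer},\qquad H_j:=e_j\bar e_j\ \text{ for a domino}.$$
We denote a tiling by the list $J$ of the left ends of its dominoes, and write $M$ for the list of its monomers.

By Lemma 2.1, a linear combination of weights of tilings has a unique expression $\sum_pg_p(v)\,e_0^{n+1-p}\bar e_0^{\,p}$. We call the polynomial $g_p$ its *$p$-th component*. For a list $I$ put
$$\alpha(I):=\prod_{j\in I}\alpha_0\cdots\alpha_{j-1},$$
and define $\beta(I)$ likewise. The exponent of $\alpha_l$ in $\alpha(I)$ is the number of terms of $I$ greater than $l$. For a tiling with $p$ dominoes, the first nonzero component is the $p$-th, and it equals $\alpha(J,M)\beta(J)$.

For $j\ge0$ and $j+3\le k\le n-2$ let $M$ be the complement of $\{j,j+1,j+2,k,k+1,k+2\}$, and put
$$\omega_{j,k}:=v\,(\beta_{j+1}\cdots\beta_k-\alpha_{j+1}\cdots\alpha_k),\qquad Z_{j,k}:=\omega_{j,k}\,H_jH_{j+1}H_k\prod_{m\in M}(e_m-\bar e_m).$$
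The polynomial $\omega_{j,k}$ is even, has degree at most $k-j+1$, and is prime to $\alpha_l\beta_l$ for $j<l\le k$. The first nonzero component of $Z_{j,k}$ is the third. It equals $\omega_{j,k}\,\alpha(J,M)\beta(J)$, with $J=(j,j+1,k)$.

**Lemma 6.1.** *$Z_{j,k}$ is a linear combination of the weights of the tilings $(j,k)$, $(j+1,k)$, $(j,k+1)$, $(j+1,k+1)$, in which $(j,k)$ has a nonzero coefficient.*

*Proof.* Put $\xi_j:=e_{j+1}-\bar e_{j+1}$ and $\eta_j:=v(e_{j+1}+\bar e_{j+1})$. The two tilings of $\{j,j+1,j+2\}$ with one domino have weights
$$\Lambda_j:=H_j(e_{j+2}-\bar e_{j+2})=H_j(\xi_j-q^{j+1}\eta_j),\qquad\Lambda'_j:=(e_j-\bar e_j)H_{j+1}=H_j(\xi_j+q^j\eta_j).$$
Also $\xi_j\eta_k-\eta_j\xi_k=2H_{j+1}\omega_{j,k}$. Hence
$$2(1+q)^2\omega_{j,k}H_jH_{j+1}H_k=q^{-k}(\Lambda_j+q\Lambda'_j)(\Lambda'_k-\Lambda_k)-q^{-j}(\Lambda'_j-\Lambda_j)(\Lambda_k+q\Lambda'_k).$$
The coefficient of $\Lambda_j\Lambda_k$ is $q^{-j}-q^{-k}\neq0$. ∎

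**6.2. *Independence for $n=6$.*** Among the $21$ tilings replace $(0,3)$, $(0,4)$, $(1,4)$ with $Z_{0,3}$, $Z_{0,4}$, $Z_{1,4}$. By Lemma 6.1 this change is triangular and invertible. Group the elements by the index $p$ of their first nonzero component. It suffices to show that the $p$-th components are independent within each group.

The group $p=0$ has one element. The other groups are as follows.

| $p$ | elements, in order | pivots |
|---|---|---|
| 1 | $(0),(1),(2),(3),(4),(5)$ | $\beta_0,\beta_1,\beta_2,\beta_3,\beta_4$ |
| 2 | $(0,2),(1,3),(2,4),(0,5),(1,5),(2,5),(3,5)$ | $\beta_2,\beta_3,\beta_4,\beta_0,\beta_1,\beta_2$ |
| 3 | $Z_{0,3},Z_{0,4},Z_{1,4},(0,2,4),(0,2,5),(0,3,5),(1,3,5)$ | $\beta_3,\beta_1,\alpha_2,\beta_4,\beta_2,\beta_0$ |

In each row, the $\nu$-th pivot divides the $p$-th component of the $\nu$-th element to a strictly lower power than it divides that of any later element. This is read off from the exponents in $\alpha(J,M)\beta(J)$. Independence follows.

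**6.3. *Dependence for $n=7$.*** Let $\mathcal E$ be the space of expressions $\sum_{p=3}^5g_p(v)\,e_0^{8-p}\bar e_0^{\,p}$ such that

(a) $g_5(v)=g_3(-v)$, $\deg g_3\le25$, and $g_4$ is even with $\deg g_4\le24$;

(b) $g_3$ is divisible by $\alpha(0,1,2,4,6)\,\beta(0,2,4)$, of degree $19$;

(c) $g_4$ is divisible by $\alpha(1,3,5)\,\beta(1,3,5)$, of degree $18$.

Then $\dim\mathcal E=7+4=11$.

The tiling $(0,2,4,6)$ belongs to $\mathcal E$. A tiling with three dominoes and monomers $m<m'$ has
$$g_3=\alpha(J,m,m')\,\beta(J),\qquad g_4=-\alpha(J,m)\,\beta(J,m)\,(\alpha_m\cdots\alpha_{m'-1}+\beta_m\cdots\beta_{m'-1}).\tag{6.1}$$
Here $g_3$ has degree $25$, and $g_4$ is even of degree at most $25$, so (a) holds. Once sorted, the lists $J$, $(J,m)$ and $(J,m,m')$ are termwise at least $(0,2,4)$, $(0,1,3,5)$ and $(0,1,2,4,6)$, so (b) and (c) hold. Thus the eleven tilings with at least three dominoes belong to $\mathcal E$. We now construct a twelfth element.

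The components $g_3,g_4$ of $Z_{j,k}$ are given by (6.1), with $J=(j,j+1,k)$, multiplied by $\omega_{j,k}$. They satisfy (a). Comparing exponents shows that (b) and (c) fail only by the following factors.

| | $J$ | $m,m'$ | missing in (b) | missing in (c) |
|---|---|---|---|---|
| $Z_{0,4}$ | $0,1,4$ | $3,7$ | $\beta_1$ | $\alpha_4\beta_4$ |
| $Z_{0,5}$ | $0,1,5$ | $3,4$ | $\beta_1\alpha_5$ | none |
| $Z_{1,4}$ | $1,2,4$ | $0,7$ | none | $\alpha_2\beta_2\alpha_4\beta_4$ |
| $Z_{1,5}$ | $1,2,5$ | $0,4$ | $\alpha_5$ | $\alpha_2\beta_2$ |

Since $g_4$ is even, a linear combination of these four elements lies in $\mathcal E$ as soon as its lowest-order terms cancel at the zeros of $\beta_1$ and $\alpha_5$ in $g_3$, and at the zeros of $\alpha_2$ and $\alpha_4$ in $g_4$. Each of these four conditions involves two elements only. Put
$$\lambda:=\frac{1+q^5}{1-q^3},\qquad\mu:=\frac{1-q^2}{1+q^4}.$$
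By (6.1), the ratios of the relevant components take the following values:
$$\begin{aligned}
&g_3\text{ at }\beta_1=0:&&Z_{0,4}/Z_{0,5}=\alpha_6/\beta_4=\lambda;\\
&g_3\text{ at }\alpha_5=0:&&Z_{1,5}/Z_{0,5}=\beta_0/\alpha_2=-q^{-2}\lambda;\\
&g_4\text{ at }\alpha_2=0:&&Z_{1,5}/Z_{1,4}=\alpha_4/\beta_6=\mu;\\
&g_4\text{ at }\alpha_4=0:&&Z_{0,4}/Z_{1,4}=\alpha_2/\beta_0=-q^2\mu.
\end{aligned}$$
All four cancellations occur in
$$Z:=Z_{0,4}-\lambda Z_{0,5}+q^2\mu Z_{1,4}-q^2Z_{1,5},$$
so $Z\in\mathcal E$. By Lemma 6.1, $Z$ is a combination of tilings with two dominoes in which $(0,4)$ has a nonzero coefficient. We thus have twelve formally independent combinations of tilings whose values lie in a space of dimension eleven. The weights of the tilings are therefore linearly dependent. ∎

## 7. Proof of Theorem 1.5

We pass from permutations to words by the classical method used in [Ge77] and [FH11], and then cut each word at the letter $1$.

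Write $(-iu;q)_r=\operatorname{Cos}^{(r)}+i\operatorname{Sin}^{(r)}$. As $(iu;q)_r(-iu;q)_r$ has its coefficients in $K$, we also have $\tau_r=\operatorname{Sin}^{(r)}/\operatorname{Cos}^{(r)}$. The imaginary part of the identity
$$(\cos^{(r)}-i\sin^{(r)})(\operatorname{Cos}^{(r+1)}+i\operatorname{Sin}^{(r+1)})=1+iq^ru$$
gives
$$\tau_{r+1}-\tau_r=q^ru\,\sigma_r/\operatorname{Cos}^{(r+1)}.\tag{7.1}$$

For $w\in\mathcal T_n$ consider the integer sequences $g(1)\ge\cdots\ge g(n)\ge0$ such that $g(j)>g(j+1)$ whenever $j+1$ stands to the left of $j$. Summing over the differences $g(j)-g(j+1)$ and over $g(n)$ gives
$$\sum_gt^{g(1)}q^{g(1)+\cdots+g(n)}=\frac{t^{\operatorname{ides}w}q^{\operatorname{imaj}w}}{(tq;q)_n}.$$
In $w$ replace each letter $j\ge1$ with $g(j)$, and each zero with $\infty$. This maps the pairs $(w,g)$ bijectively onto the words
$$\gamma_1\ge\gamma_2<\gamma_3\ge\cdots<\gamma_{2p+1}$$
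over $\{0,1,\dots,\infty\}$ with $n$ finite entries. The inverse map numbers the finite entries by decreasing value, and equal entries from left to right. In particular, the letter $1$ becomes the leftmost occurrence of the largest finite entry $r=g(1)$.

According to the parity of the position of that entry, the word factors as
$$\gamma'\,r\,\gamma''\qquad\text{or}\qquad\gamma'\,\infty\,r\,\infty\,\gamma''.$$
The factors $\gamma'$ and $\gamma''$ are arbitrary, and possibly empty, words of the following kinds.

- $\gamma'$ is a sequence of pairs $(a\ge b)$ with $b$ finite and all finite entries less than $r$. Consecutive pairs are linked by $<$.
- $\gamma''$ is a sequence of pairs $(a<b)$ with all finite entries at most $r$. Consecutive pairs are linked by $\ge$.

Give a finite entry $a$ the weight $q^au$. Give $\infty$ the weight $x$ to the left of $r$ and the weight $y$ to its right. Let $\Phi$ and $\Psi$ be the generating functions of $\gamma'$ and $\gamma''$.

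We use the inversion principle of [CSV76] and [Ge77]. Consider the generating function of the sequences of pairs in which all links hold, and that of the sequences in which all links fail, the latter with a sign $-1$ for each pair. Their product is $1$, because moving one pair across the junction of the two sequences is a sign-reversing involution.

For $\gamma'$, the sequences in which all links fail are the weakly decreasing words of even length in which only the first entry may be $\infty$. For $\gamma''$, they are the strictly increasing words of even length. The weakly decreasing words over $\{0,\dots,r-1\}$ are counted by $1/(u;q)_r$, and the strictly increasing words over $\{0,\dots,r\}$ by $(-u;q)_{r+1}$. Hence
$$\Phi=\frac1{\cos^{(r)}-x\sin^{(r)}},\qquad\Psi=\frac1{\operatorname{Cos}^{(r+1)}-y\operatorname{Sin}^{(r+1)}}.$$
The coefficient of $t^r$ on the left of (1.11) is $(1+xy)\,q^ru\,\Phi\Psi$. By (7.1), this proves (1.11).

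For (1.12) the word must end in $\infty$, and this last entry has weight $1$. Let $\Psi'$ count the nonempty $\gamma''$ of that kind. Apply the same involution to $\Psi\cdot\operatorname{Sin}^{(r+1)}$, where the second factor counts, with signs, the strictly increasing words of even length that end in $\infty$. The last pair is never moved. The terms that survive are those counted by $\Psi'$, so
$$\Psi'=\Psi\operatorname{Sin}^{(r+1)}=\frac{\tau_{r+1}}{1-y\tau_{r+1}}.$$
The first factorization contributes $q^ru\,\Phi\Psi'$. The second contributes $q^ru\,\Phi\,(x+xy\Psi')$, the term $x$ coming from the empty $\gamma''$. Their sum is the coefficient of $t^r$ on the right of (1.12).

The formulas for the coefficients follow on extracting the coefficient of $u^nx^ay^b$ and multiplying by
$$(tq;q)_n=\sum_j(-1)^jq^{j(j+1)/2}\begin{bmatrix}n\\ j\end{bmatrix}_qt^j.\qquad∎$$

## 8. Specializations

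**8.1. *Between the two known expansions.*** Write $p\prec p'$ when $p$ stands to the left of $p'$ in the word $w\,(n+1)$. For a position $p$ other than those of $j$ and $f(j)$,
$$\chi(j\text{ covers }p)=\chi(j\prec p)-\chi(f(j)\prec p)+\chi(f(j)\prec j).$$
Take $f(j)=\min(j+r,n+1)$ and let $I_r:=\{j:1\le j\le n-r,\ j+r\prec j\}$. The sums over $j$ telescope. A zero at position $p$ has covering number
$$\#I_r+\#\{1\le j\le r:j\prec p\},$$
and
$$\operatorname{inv}_fw=\#\{(j',j):1\le j'<j<j'+r,\ j\prec j'\}+\sum_{j\in I_r}j.$$
Each monomial in (1.6) then has its indices among $r+1$ consecutive integers.

For $r=1$ we recover (1.3) and (1.4), and for $r=n$ we recover (1.5) and its secant analog. In these two cases (1.8) becomes (1.12) and (1.16) of [FH12] when the words are reversed. The first intermediate case, $n=3$ and $r=2$, reads
$$\begin{aligned}
D_q^3\tan_q(u)={}&q+q^2+qx_0x_1+qx_0x_2+q^3x_1^2+(q+q^2)x_1x_2+q^2x_1x_3+x_2^2+q^2x_2x_3\\
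&+qx_0x_1^2x_2+(1+q)x_0x_1x_2^2+(q^2+q^3)x_1^2x_2x_3+q^2x_1x_2^2x_3.
\end{aligned}$$

**8.2. *The diagonal.*** All the $\Delta_{j,k}$, $\Gamma_{j,k}$, $\Gamma'_{j,k}$ vanish when every $X_j$ is set equal to $x$ and every $Y_j$ to $1$. By Theorem 1.2, all polynomial forms of a given $q$-derivative then specialize to the same polynomial in $x$. Theorem 1.4 of [FH12], proved there by a bijection, is the case of their two forms.

For $t=1$ and $y=x$, the $r$-th term on the right of (1.11) equals
$$\frac{x+\tau_{r+1}}{1-x\tau_{r+1}}-\frac{x+\tau_r}{1-x\tau_r}.$$
Now $\tau_0=0$, and $\tau_r$ tends $q$-adically to $\tan_q(u)$. So for any choice of polynomial forms $P_n$ of $D_q^n\tan_q(u)$,
$$\sum_{n\ge0}P_n(x,x,\dots)\frac{u^n}{(q;q)_n}=\frac{x+\tan_q(u)}{1-x\tan_q(u)}.$$
This is the $q$-analog (1.19) of [FH12] of Hoffman's formula, now valid for every form.

**8.3. *Further comment.*** The least possible number of terms in a form of $D_q^n\tan_q(u)$ is not determined here. It is at most (1.10). By Subsection 8.2 it is at least $\lfloor(n+1)/2\rfloor+1$, the number of degrees occurring in (1.5). The short form of Theorem 1.3 is obtained by linear algebra over $K$, and we give no combinatorial interpretation of its coefficients.

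## 9. Table

The first row comes from [HJX26], where the number of terms in (1.3) is shown to be $2k^3+5k^2+2$ for $n=2k+1$ and $(k+2)(2k^2-2k+1)$ for $n=2k$, when $n\ge3$.

| $n$ | 9 | 10 | 12 | 15 | 20 |
|---|---|---|---|---|---|
| terms in (1.3) | 210 | 287 | 488 | 933 | 2172 |
| terms in (1.5) | 89 | 144 | 377 | 1597 | 17711 |
| bound (1.10) | 88 | 116 | 189 | 349 | 781 |

*Table 1. Lengths of three polynomial forms of $D_q^n\tan_q(u)$.*
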